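\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sN}{\mathsf N}
\newcommand{\se}{\mathsf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pair creation with probability one]{Static Pair Creation with Probability One\\ in the Reduced Bogoliubov-Dirac-Fock Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
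We study the Dirac vacuum polarized by a charge density $Z\nu$ in the reduced Bogoliubov-Dirac-Fock model, with fixed coupling constant and cut-off. When $q=\int\nu\neq0$, Sabin proved that the probability of static pair creation is at least $1-\exp(-\kappa Z^{2/3})$ for large $Z$. Under the same assumptions, we prove that it is exactly $1$. More precisely, the polarized vacuum contains at least $|q|Z-O(Z^{1-c})$ particles with probability one, and its average number of particles is $|q|Z+O(Z^{1-c})$. This holds for every minimizer, pure or mixed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A strong electric field can lift electrons out of the Dirac sea. The \emph{static} version of this effect asks whether the ground state in a fixed external field still overlaps with the free vacuum. The \emph{dynamical} version, in which the field is switched on and off \cite{Nen,PD}, will not be considered here.

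Without interactions, the static problem reduces to following the eigenvalues of a Dirac operator as they cross $0$; see Klaus and Scharf \cite{KS} and Hainzl \cite{Hai}. With interactions, the created particles screen the field that creates them. Physicists describe this screening by Thomas-Fermi theory \cite{MR}. A rigorous framework is the mean-field model of Chaix and Iracane \cite{CI}, developed in \cite{HLS1,HLS2,GLS}.

The closest earlier result is due to Sabin \cite{S1}. In the model without exchange term, and for an external density $Z\nu$ of non-zero total charge, he proved that the probability $p_Z$ of creating a pair satisfies
\[
p_Z\ge1-e^{-\kappa Z^{2/3}}
\]
for large $Z$. He expected that eventually $p_Z=1$. He also conjectured that, for each $k$, the probability of finding exactly $k$ particles tends to $0$. In \cite{S2} he located the first particle creation, exchange term included, in the different regime where the coupling constant $\alpha$ tends to $0$ and $\alpha Z$ is fixed.

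We prove both statements expected in \cite{S1}, and we determine the number of particles, which is asymptotic to the total external charge. The main obstacle is that the mean-field operator may have a large, partially occupied kernel. The vacuum is then a mixed state, and a large \emph{average} charge does not imply $p_Z=1$. We overcome this by showing that the self-consistent potential cannot have many wells deep enough to bind a positron at zero energy.

Section 1 contains the model and the results. In Section 2 we compute the energy and the potential to leading order. In Section 3 we bound the number of particles outside the screening region, and in Section 4 we count the wells of the potential there. The theorems are proved in Section 5. Appendix A contains a localization lemma.

\section{The probability to create pairs in strong fields}

\subsection{The reduced BDF model}

Fix $\alpha,\Lambda>0$, and write $B_r=B(0,r)$ and $\jb x=(1+|x|^2)^{1/2}$. Let $\Pi=\ind_{B_\Lambda}(-i\nabla)$, $\Pi^\perp=1-\Pi$ and $\gH_\Lambda=\Pi L^2(\R^3,\mathbb C^4)$. Let $P_\pm$ be the positive and negative spectral projections of the Dirac operator $D^0=-i\boldsymbol\alpha\cdot\nabla+\beta$ on $\gH_\Lambda$, with ranges $\gH_\pm$. Operators on $\gH_\Lambda$ are extended by $0$, and $Q_{+-}=P_+QP_-$, etc. We set
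\[
\cK=\{Q=Q^*\in\gS_2(\gH_\Lambda):\ Q_{++},Q_{--}\in\gS_1,\ -P_-\le Q\le P_+\},
\]
$\Tr_0Q=\Tr(Q_{++}+Q_{--})$ and $\rho_Q(x)=\tr_{\mathbb C^4}Q(x,x)$. Let $\mathcal C$ be the Hilbert space defined by the Coulomb product $D(f,g)=4\pi\int|k|^{-2}\overline{\hat f}\,\hat g$. For real $\nu\in\mathcal C$, the energy of the polarized vacuum is
\[
E(Z)=\min_{Q\in\cK}\Big\{\Tr_0(D^0Q)-\alpha D(\rho_Q,Z\nu)+\frac\alpha2D(\rho_Q,\rho_Q)\Big\}.
\]
We use the following facts from \cite{HLS1,HLS2,GLS}. Every $Q\in\cK$ satisfies $Q^2\le Q_{++}-Q_{--}$, $\rho_Q\in L^2\cap\mathcal C$, and $\Tr_0(\Pi\varphi\Pi Q)=\int\varphi\rho_Q$ for $\varphi\in\dot H^1$. Minimizers exist, and every minimizer satisfies
\begin{equation}\label{scf}
\gamma:=Q+P_-=\chi_{(-\infty,0)}(D_Z)+\delta,\qquad D_Z=D^0-\Pi W\Pi,
\end{equation}
where $W=\alpha(Z\nu-\rho_Q)\star|\cdot|^{-1}$, and $0\le\delta\le1$ has its range in the finite-dimensional space $\ker D_Z$.

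A minimizer defines a normal quasi-free state $\omega$ on the electron-positron Fock space \cite[Section 2.6]{S1}. It satisfies $\omega(a^*(f)a(f))=\langle f,Qf\rangle$ for $f\in\gH_+$ and $\omega(\cN)=\Tr(Q_{++}-Q_{--})$, where $\cN$ counts electrons and positrons together. With $\mathcal P_k=\ind_{\{\cN=k\}}$, the probability to create a pair is
\[
p_Z=1-\omega(\mathcal P_0).
\]

\subsection{Main results}

\begin{theorem}\label{main}
Let $\alpha,\Lambda>0$. Let $\nu\in\mathcal C$ satisfy $\int(1+|x|)|\nu|<\infty$ and $q:=\int\nu\ne0$. There are $c=c(\alpha,\Lambda)>0$ and $C,Z_0>0$ such that, for all $Z\ge Z_0$ and every minimizer $Q$,
\[
\boxed{p_Z=1.}
\]
More precisely,
\begin{equation}\label{main1}
\boxed{\omega(\mathcal P_k)=0\quad\text{for all }k<|q|Z-CZ^{1-c},}
\end{equation}
and
\begin{equation}\label{main2}
\big|\omega(\cN)-|q|Z\big|+\big|\Tr_0Q-qZ\big|\le CZ^{1-c}.
\end{equation}
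\end{theorem}

\begin{remark}
The assumptions are those of \cite[Theorem 1]{S1}. By \eqref{main2}, the threshold $|q|Z$ in \eqref{main1} is optimal. Together with Markov's inequality, the two estimates show that $\cN/Z\to|q|$ in probability. We do not optimize $c$ or $Z_0$.
\end{remark}

For $q=0$, an exponent smaller than $2/3$ was expected in \cite{S1}. A dipole gives a larger one.

\begin{theorem}\label{dipole}
Let $\nu\in\mathcal C$ satisfy $\int(1+|x|)|\nu|<\infty$, $\int\nu=0$ and $\int x\,\nu(x)\,dx\ne0$. There is $\kappa>0$ such that $p_Z\ge1-e^{-\kappa Z^{3/4}}$ for large $Z$.
\end{theorem}

We do not know whether $p_Z=1$ in this case.

\subsection{Strategy of the proof}

The cut-off bounds the density of the vacuum; this observation comes from \cite{S1}. The external charge is therefore screened by a saturated ball of radius $R\sim Z^{1/3}$. We show that essentially at most $R^2$ particles lie outside this ball, and that $|W|>1/2$ only on a volume much smaller than $R^6$. Outside the ball the vacuum responds linearly, which forces $W$ to be nearly harmonic on most cubes. On such a cube, a deep well must contain a positron. Hence there are few wells, and an index computation produces $|q|Z-O(Z^{1-c})$ electronic states that are occupied with certainty.

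Exterior estimates are a familiar tool for large atoms \cite{Sol}, as are $L^1$ estimates with monotone test functions in Thomas-Fermi theory \cite{BB}. The linear response found in Section 4 is the charge renormalization of \cite{HLS2,GLS}.

\subsection{Notation}

Until Section 5.2 we assume $q=1$, as we may by charge conjugation and a rescaling of $Z$. We fix a minimizer $Q$ and set
\[
\mu=Z\nu,\qquad\rho=\rho_Q,\qquad\sN=Q_{++}-Q_{--},\qquad n=\rho_\sN .
\]
Both $P_+$ and $P_-$ have the constant density $\rho_\Lambda:=\Lambda^3/(3\pi^2)$. Thus $|\rho_{Q'}|\le\rho_\Lambda$ for all $Q'\in\cK$. We define $R$ by $\rho_\Lambda|B_R|=Z$, and $Z$ is always large.

Only the values of $\hat\nu$ on $B_{2\Lambda}$ matter. After a convolution we may therefore assume that $\hat\nu$ is supported in $B_{3\Lambda}$. Then
\[
-\Delta W=4\pi\alpha(\mu-\rho),\qquad W=\alpha(\mu-\rho)\star\Gamma,
\]
where $\Gamma$ is the Coulomb potential of a radial Schwartz function whose Fourier symbol is $1$ on $B_{3\Lambda}$. We have $|\nabla^j\Gamma|\le C_j\jb x^{-1-j}$, and $\Gamma-|x|^{-1}$ decays rapidly at infinity. The function $W$ is smooth and tends to $0$ at infinity.

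A small $\eps>0$ will be fixed in Section 5. Constants never depend on $Z$ or $Q$. We write $a\preceq b$, or $a=O_*(b)$, if $|a|\le CR^{N\eps}b$ with a numerical constant $N$. A quantity is \emph{tiny} if it is $O(R^{-N})$, where $N$ can be taken as large as we wish. For $r\ge R$ we put
\[
r_j=r(1+R^{-\eps})^j,\qquad R_j=R(1+R^{-\eps})^j .
\]
Unit cubes are those of the lattice $\mathbb Z^3$. We abbreviate $\Tr_0(\Pi T\Pi Q)$ to $\Tr_0(TQ)$.

A \emph{smooth multiplier} is an operator $m=m(-i\nabla)$ with a matrix symbol in $C_c^\infty$. We have $P_\pm=m_\pm\Pi$ for smooth multipliers $m_\pm$. Writing out the kernel of the commutator gives
\begin{equation}\label{comm}
\|[\varphi,m]\|_{\gS_2}\le C\|\nabla\varphi\|_2,\qquad\|[\varphi,m]\|\le C\|\nabla\varphi\|_\infty .
\end{equation}
We also use the Kato-Seiler-Simon inequality $\|f(x)g(-i\nabla)\|_{\gS_p}\le C\|f\|_p\|g\|_p$ for $p\ge2$ \cite[Theorem 4.1]{Sim}.

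\section{Asymptotics of the energy and of the potential}

\subsection{The screening ball}

Let $\rho_0=\rho_\Lambda\ind_{B_R}$ and
\[
W_0(x)=\alpha\Big(\frac Z{|x|}-\rho_0\star\frac1{|\cdot|}(x)\Big)=\alpha Z\,\frac{(R-|x|)_+^2(2R+|x|)}{2R^3|x|}.
\]

\begin{proposition}[Energy and Potential]\label{energy}
We have
\[
\boxed{E(Z)=-\frac9{10}\Big(\frac4{9\pi}\Big)^{1/3}\alpha\Lambda Z^{5/3}+O(Z^{4/3}).}
\]
Moreover $\|W\|_\infty\le CZ$, and
\begin{equation}\label{W0}
|W-W_0|\le CR^{8/5}+\Phi\qquad\text{on }\{|x|\ge1\}.
\end{equation}
Here $\Phi\ge0$ satisfies $\int_{B_t}\Phi\le CZt$ for all $t>0$, and $\Phi(x)\le C\Phi(y)$ for $|x-y|\le2$.
\end{proposition}

\begin{proof}
Let $\mathcal I(\varrho)=-\alpha D(\varrho,\mu)+\frac\alpha2D(\varrho,\varrho)$. For $\varrho\in\mathcal C$ with $|\varrho|\le\rho_\Lambda$, put $U=\alpha(\varrho-\rho_0)\star|\cdot|^{-1}$ and $\mathsf d=D(\varrho-\rho_0,\varrho-\rho_0)$. Since $|\Delta U|\le C$, interior estimates on a ball of any radius $t$ give $|U|\le C(t^2+t^{-1/2}\mathsf d^{1/2})$ and $|\nabla U|\le C(t+t^{-3/2}\mathsf d^{1/2})$. Thus
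\begin{equation}\label{GN}
\|U\|_\infty\le C\mathsf d^{2/5},\qquad\|\nabla U\|_\infty\le C\mathsf d^{1/5}.
\end{equation}
Expanding the square,
\begin{equation}\label{square}
\mathcal I(\varrho)-\mathcal I(\rho_0)=\frac\alpha2\mathsf d+\int W_0(\rho_0-\varrho)+Z\int(U(0)-U)\,\nu .
\end{equation}
The second term is non-negative and the third is $O(Z\mathsf d^{1/5})$.

The trial state $P_+\ind_{B_R}P_+$ has kinetic energy $O(Z)$ and density $\rho_0\star\mathsf k$. Here $\mathsf k(z)$ is the squared Hilbert-Schmidt norm of the $4\times4$ kernel $P_+(z,0)$, divided by $\rho_\Lambda$. It is an even probability density with $\mathsf k\le C\jb z^{-4}$. Hence $|1-\int e^{-ik\cdot z}\mathsf k(z)\,dz|\le C|k|$, so that $\mathsf d\le C\|\rho_0\|_2^2\le CR^3$ for this state. Also $\rho_0-\rho_0\star\mathsf k\le C\jb{R-|x|}^{-1}$ on $B_R$, so the second term in \eqref{square} is $O(R^4)$.

Therefore $E(Z)\le\mathcal I(\rho_0)+CR^4$. For the minimizer, \eqref{square} now yields $\mathsf d\le CR^4$ and $E(Z)=\mathcal I(\rho_0)+O(R^4)$. The formula for $E(Z)$ follows from $\mathcal I(\rho_0)=-\frac9{10}\alpha Z^2/R+O(ZR)$.

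Finally, $W-W_0=\alpha(\mu\star\Gamma-Z/|x|)-U$. The remaining claims follow from \eqref{GN}, with
\[
\Phi(x)=CZ\Big(\jb x^{-2}+\int_0^1\!\!\int|y||\nu(y)|\jb{x-ty}^{-2}\,dy\,dt\Big).\qedhere
\]
\end{proof}

\subsection{The set where the potential is large}

Let $\mu_*=|\mu|\star\jb\cdot^{-4}$. Then $\int_{|x|>r}(|\mu|+\mu_*)\le CZ/r$. Since $|\nabla^3\Gamma|\le C\jb\cdot^{-4}$ and $|\rho|\le\rho_\Lambda$,
\begin{equation}\label{taylor}
|\nabla^3W(x+y)|\le C(1+\mu_*(x))\jb y^4,
\end{equation}
with $C=C(\alpha,\Lambda)$. We set $\Xi=1+\mu_*+|\nabla W|+|\nabla^2W|$.

\begin{lemma}[Saturation]\label{sat}
There is $c_1=c_1(\alpha,\Lambda)\in(0,1)$ such that $\Xi(x)\le c_1|W(x)|$ implies $\rho(x)\operatorname{sgn}W(x)\ge\rho_\Lambda/2$. This holds for any value of $q$.
\end{lemma}

\begin{proof}
Assume $W(x)>0$; the other case is symmetric. Let $(e_j)$ be the canonical basis of $\mathbb C^4$ and $k_j=\Pi\delta_xe_j$. Then $\rho_\Lambda-\rho(x)=\sum_j\langle k_j,(1-\gamma)k_j\rangle$. Choose $g_j$, the translate by $x$ of a fixed function with Fourier transform in $C_c^\infty(B_\Lambda)$, such that $\|k_j-g_j\|^2\le\rho_\Lambda/32$.

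By \eqref{taylor} and Taylor's formula, $\|(D_Z+W(x))g_j\|\le C\Xi(x)$. By \eqref{scf}, $1-\gamma\le(D_Z+W(x))^2/W(x)^2$. Hence $\rho_\Lambda-\rho(x)\le\rho_\Lambda/4+Cc_1^2$.
\end{proof}

\begin{proposition}[Large Values of the Potential]\label{large}
There is $K=K(\alpha,\Lambda)\ge1$ with the following property. Let $\Omega=\{|W|>K\}$ and $R\le r\le R^{3/2}$. Then the number of unit cubes meeting $\Omega\setminus B_{r_1}$ is $O_*(Z/r)$.
\end{proposition}

\begin{proof}
Write $K=4K_0$. Let $h$ be the odd function with $h(t)=(1-\sqrt{K_0/t})_+$ for $t>0$, and let $\mathcal B=\{|W|>K_0,\ \Xi>c_1|W|\}$. Lemma \ref{sat} gives
\begin{equation}\label{sign}
h(W)\rho\ge\tfrac12\rho_\Lambda|h(W)|-2\rho_\Lambda\ind_{\mathcal B}.
\end{equation}
We claim that there are $r_*,c>0$, independent of $K_0$ for $K_0$ large, such that
\begin{equation}\label{claim}
x\in\mathcal B\quad\Longrightarrow\quad\int_{B(x,r_*)}\big(\mu_*+K_0^{-1}h'(W)|\nabla W|^2\big)\ge c.
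\end{equation}
This is clear if $\mu_*(x)\ge1$. Otherwise $\tau:=|\nabla W(x)|+|\nabla^2W(x)|\ge c_1|W(x)|/2$. By \eqref{taylor}, on any fixed ball $W(x+\cdot)/\tau$ is within $O(1/K_0)$, in $C^1$, of a polynomial $P$ of degree at most $2$ with
\[
|P(0)|\le2/c_1,\qquad|\nabla P(0)|+|\nabla^2P(0)|=1.
\]
These polynomials are non-constant and form a compact set. So each of them satisfies $|P|\ge4/c_1$ and $|\nabla P|\ge c$ on some ball of fixed radius inside a fixed ball $B_{r_*}$. There $K_0<|W|\le C\tau$, and $h'(W)|\nabla W|^2\ge cK_0^{1/2}\tau^{1/2}\ge cK_0$. This proves \eqref{claim}.

Let $a=rR^{-2\eps}$ and $\xi(x)=(1+e^{(r_1-\jb x)/a})^{-1}$. On $B_r$, the function $\xi$ and its derivatives are tiny. Outside $B_r$ we have $|\Delta\xi|\le Ca^{-2}\xi(1-\xi)$. We test the Poisson equation with $\xi h(W)$, which has compact support. The primitive of $h$ vanishing at $0$ is bounded by $|th(t)|$, so
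\[
\int\xi h'(W)|\nabla W|^2+4\pi\alpha\int\xi h(W)\rho\le C\int\xi|\mu|+\int|\Delta\xi|\,|Wh(W)|.
\]
By \eqref{W0}, the last integral is at most $Ca^{-2}R^{8/5}\int\xi|h(W)|+O_*(Z/r)$, and $a^{-2}R^{8/5}\to0$. The values of $\xi$ at bounded distance are comparable, so \eqref{claim} and Fubini's theorem give
\[
\int_{\mathcal B}\xi\le C\int\xi\big(\mu_*+K_0^{-1}h'(W)|\nabla W|^2\big).
\]
We insert \eqref{sign} and fix $K_0$ large. This yields
\begin{equation}\label{kato}
\int\xi\big(|h(W)|+h'(W)|\nabla W|^2+\mu_*\big)\preceq Z/r.
\end{equation}
If $x\in\Omega\setminus\mathcal B$, then \eqref{taylor} shows that $|W|>2K_0$ on a ball of fixed radius around $x$. Together with \eqref{claim}, this shows that a bounded neighbourhood of each point of $\Omega\setminus B_{r_1}$ contributes at least a constant to \eqref{kato}.
\end{proof}

\section{The number of particles outside the screening ball}

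Let $\theta=\max(-K,\min(W,K))$. This section is devoted to the following result.

\begin{proposition}[Exterior Estimates]\label{ext}
There is $\sigma=\sigma(\alpha,\Lambda)\in(0,1/8]$ such that, for $\eps$ small,
\begin{equation}\label{ext1}
\int_{|x|\ge R_4}\big(n+|\nabla\theta|^2\big)\preceq R^2
\end{equation}
and
\begin{equation}\label{ext2}
\big|\{|W|>1/2\}\big|\preceq R^{6-3\sigma/8}.
\end{equation}
\end{proposition}

Estimate \eqref{ext1} alone would give $R^6$ in \eqref{ext2}, which just fails to be enough. We gain a small power by using a slowly increasing weight.

\subsection{Weights and localization}

For $R\le r\le L\le R^{3/2}$ and $0<\sigma\le1/8$, let
\[
w(x)=\Big(\frac{|x|^2+r^2}{|x|^2+L^2}\Big)^{\sigma/2},\qquad w_0=w(0)=(r/L)^\sigma .
\]
Then $w\le\min(1,w_0\jb{x/r}^\sigma)$ and $w(x)\le C\jb{x-y}w(y)$. Also $|\nabla w|^2+|\Delta w^2|\le C\min(|x|^{-2},L^2|x|^{-4})$.

\begin{lemma}\label{weight}
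If $M=m\Pi$ with $m$ a smooth multiplier, then $\|w^{\pm1}Mw^{\mp1}-M\|\le C\sigma$, with $C$ independent of $r$, $L$ and $\sigma$.
\end{lemma}

\begin{proof}
Multiplication by $\ind_{B_\Lambda}$ is bounded on $H^s(\R^3)$ for $|s|<1/2$ \cite{Str}. So $M$ is bounded for the norms $\|\jb x^{\pm1/4}f\|_2$. Boundedness for two weights implies boundedness for their maximum and, by splitting $f$, for their minimum.

Let $v=w^{1/\sigma}$, which is comparable to $L^{-1}\min(\max(\jb x,r),L)$. The entire function $z\mapsto v^zMv^{-z}$ is then uniformly bounded on the lines $\re z=\pm1/4$, hence between them. Cauchy's estimate concludes the proof.
\end{proof}

Let $0\le\eta_j\le1$ be smooth, equal to $0$ on $B_{r_j}$ and to $1$ outside $B_{r_{j+1}}$, with $|\nabla^k\eta_j|\le C_k(R^\eps/r)^k$. We set $\eta=\eta_3$ and
\[
\Theta=\eta_1\theta,\qquad H=D^0-\Pi\Theta\Pi,\qquad Y=\sum_\pm P_\pm\eta P_\pm,\qquad\tilde Q=YQY\in\cK,
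\]
and $\tilde\sN=Y\sN Y$. We call an operator $T$ \emph{negligible} if
\[
\|wT\|_{\gS_1}\preceq\se:=w_0r^2+Z/r .
\]
This property is stable under right multiplication by bounded operators. By Lemma \ref{weight}, it is also stable under left multiplication by bounded functions of $x$, by $m$ and by $m\Pi$.

\begin{lemma}[Localization]\label{loc}
\textup{(i)} The operators $Y-\eta\Pi$, $Y-\Pi\eta$ and $[Y,H]$ are negligible.

\textup{(ii)} There is an operator $X$ on $\gH_\Lambda$, commuting with $P_\pm$, such that $\|X\|\le C$, $X-Y$ is negligible, and $\|X(D_Z-H)\|_{\gS_1}$ is tiny.
\end{lemma}

The proof is given in Appendix A.

\subsection{Proof of Proposition \ref{ext}}

We treat two cases in turn:
\[
\text{(a)}\ \ r=L=R,\qquad\qquad\text{(b)}\ \ r=R^{1+\sigma/8},\ L=R^{3/2}.
\]
Let $N_w=\Tr(w\tilde\sN w)$ and $I_w=\int w^2\eta^2|\nabla\theta|^2$. We will show that
\begin{equation}\label{goal}
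N_w+I_w\preceq\se+L .
\end{equation}

\emph{Step 1: a variational inequality.} Let $A\ge0$ be bounded and commute with $P_\pm$. Then $(1-tA)Q(1-tA)\in\cK$ for small $t>0$. Differentiating the energy at $t=0$ gives $\re\Tr_0(AD_ZQ)\le0$. We take $A=X^*A_wX$, where $A_w=\sum_\pm P_\pm w^2P_\pm$. By Lemma \ref{loc}, $AD_Z-YA_wHY$ has trace norm $O_*(\se)$. Therefore
\begin{equation}\label{virial}
\re\Tr_0(A_wD^0\tilde Q)\le\re\Tr_0(A_w\Pi\Theta\tilde Q)+O_*(\se).
\end{equation}
The left side equals $\re\Tr(w^2|D^0|\tilde\sN)$. It is at least $(1-C\sigma)N_w$, by Lemma \ref{weight} with $M=(|D^0|-1)\Pi\ge0$. On the right side we write
\[
A_w\Pi\Theta\Pi=\Pi w^2\Theta\Pi+T,\qquad T=\sum_\pm P_\pm[w^2,P_\pm]\Theta\Pi .
\]

\emph{Step 2: the commutator.} In case (a) we have $T=0$. In case (b), Lemma \ref{weight} gives $\|w^{-1}[w^2,P_\pm]w^{-1}\|\le C\sigma$. So the diagonal blocks of $T$ contribute at most $C\sigma N_w$.

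For the off-diagonal blocks we use $m_-P_-=P_-$ and $P_+m_-=0$, which give
\[
T_{+-}=P_+[w^2,P_+][\Theta,m_-]P_--P_+[w^2,m_-]\Theta P_- .
\]
As in \eqref{comm}, we have $\|w[\Theta,m_-]\|_{\gS_2}\le C\|w\nabla\Theta\|_2$ and $\|w^{-1}[w^2,m_-]\|_{\gS_2}\le C\|\nabla w\|_2\le CL^{1/2}$. Moreover $\|\tilde Q_{-+}w\|_{\gS_2}^2\le N_w$, because $\tilde Q_{+-}\tilde Q_{-+}\le\tilde Q_{++}$. The block $T_{-+}$ is treated in the same way, and we obtain
\[
|\Tr_0(T\tilde Q)|\le C\sigma N_w+C\big(\sigma\|w\nabla\Theta\|_2+L^{1/2}\big)N_w^{1/2}.
\]
On the shell $r_1\le|x|\le r_4$ we use the result of case (a). This gives $\|w\nabla\Theta\|_2^2\le2I_w+O_*(w_0r^2)$.

\emph{Step 3: the Poisson equation.} By Lemma \ref{loc}(i),
\begin{equation}\label{replace}
\Tr_0(w^2\Theta\tilde Q)=\int w^2\eta^2\theta\rho+O_*(\se),\qquad N_w=\int w^2\eta^2n+O_*(\se).
\end{equation}
We have $\theta\nabla W=\nabla g$ for a function $g$ with $0\le g\le K|W|$. Two integrations by parts give
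\[
\int w^2\eta^2\theta\rho\le-\frac{I_w}{4\pi\alpha}+K\int\eta|\mu|+C\int|W|\,|\Delta(w^2\eta^2)|.
\]
In the last integral $|x|\ge r_3$, and $|\Delta(w^2\eta^2)|\preceq\min(|x|^{-2},L^2|x|^{-4})$. There $|W|\le K+CR^{8/5}\ind_\Omega+\Phi$ by \eqref{W0}. Proposition \ref{large} and the bound $\int_{|x|>r}|x|^{-2}\Phi\le CZ/r$ show that this integral is $O_*(L+Z/r)$.

We insert Steps 2 and 3 in \eqref{virial}. The terms $C\sigma(N_w+I_w)$ have constants depending only on $\alpha$ and $\Lambda$, so they are absorbed for $\sigma=\sigma(\alpha,\Lambda)$ small. This proves \eqref{goal}.

In case (a), \eqref{goal} and \eqref{replace} give \eqref{ext1}. In case (b) we have $\se+L\le CR^{2-\sigma/8}$, and $w\ge c$ outside $B_L$. Let $\zeta$ be a standard cut-off equal to $0$ on $B_L$ and to $1$ outside $B_{2L}$. Then $\|\nabla(\zeta\theta)\|_2^2\preceq R^{2-\sigma/8}$. The Sobolev inequality gives \eqref{ext2}, since $|\{|W|>1/2\}|\le CL^3+C\|\zeta\theta\|_6^6$.\qed

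\section{The potential near the positron threshold}

A positron can be bound at zero energy only where $W<-1$. We now show that such wells are rare.

\begin{proposition}[Positron Wells]\label{wells}
For $\eps$ small,
\[
\boxed{\int_{\{|x|>R_9\}\setminus\Omega}(-1-W)_+^{3/2}\preceq R^{3-\sigma/30}.}
\]
\end{proposition}

\subsection{The exterior vacuum is a linear dielectric}

\begin{lemma}\label{diel}
Let $\varphi\in H^2(\R^3)$ be real. Assume that its support is compact, is contained in $\{|x|>R_8\}\setminus\Omega$, and has measure at most $R^{10}$. Then
\[
\Big|\int\nabla\varphi\cdot\nabla W\Big|\preceq\Delta_\varphi:=R^2\big(\|\varphi\|_\infty+\|\nabla\varphi\|_6\big)+R\,\|\nabla^2\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
We use the objects of Section 3.1 with $r=L=R_4$, so that $w=1$ and $\se\le CR^2$. Let $\Theta'=\eta^2\Theta$. By \eqref{ext1} and \eqref{replace},
\[
\Tr\tilde\sN\preceq R^2,\qquad\|\tilde Q\|_{\gS_2}+\|\nabla\Theta\|_2+\|\nabla\Theta'\|_2\preceq R .
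\]
Since $[D_Z,\gamma]=0$, the operator $X[H,\gamma]X^*$ is tiny in trace norm. Also $[H,\gamma]=[H,Q]-[\Pi\Theta\Pi,P_-]$. Lemma \ref{loc} then gives
\begin{equation}\label{stat}
[D^0,\tilde Q]=[\Pi\Theta'\Pi,P_-]+[\Pi\Theta\Pi,\tilde Q]+T,\qquad\|T\|_{\gS_1}\preceq R^2 .
\end{equation}
With $\varphi_{\rm od}=P_+\varphi P_-+P_-\varphi P_+$, the same lemma and the bound on $\Tr\tilde\sN$ give
\[
\int\varphi\rho=\Tr(\varphi_{\rm od}\tilde Q)+O_*(\Delta_\varphi).
\]

Let $S(p)=(\boldsymbol\alpha\cdot p+\beta)/\jb p$. Define
\[
J=\sum_{a=1}^3\Pi(\partial_a\varphi)m_a\Pi,
\]
where $m_a$ is a smooth multiplier with symbol $-i\,\partial_aS(p)/(4\jb p)$ on $B_\Lambda$. Note that $\|J\|\le C\|\nabla\varphi\|_6$. Put $k=p-p'$. Up to the factor $(2\pi)^{-3/2}\hat\varphi(k)$, the Fourier kernels of $J$ and $\varphi_{\rm od}$ on $B_\Lambda\times B_\Lambda$ are
\[
\frac{k\cdot\nabla S(p')}{4\jb{p'}}\qquad\text{and}\qquad\frac{1-S(p)S(p')}2 .
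\]
Since $S^2=1$, the matrix $\partial_aS$ anticommutes with $S$. Hence the kernels of $[D^0,J]$ and $\varphi_{\rm od}$ both equal $-\frac12(k\cdot\nabla S(p'))S(p')+O(|k|^2)$, up to the same factor. Thus $\|[D^0,J]-\varphi_{\rm od}\|_{\gS_2}\le C\|\nabla^2\varphi\|_2$, and \eqref{stat} yields
\begin{equation}\label{two}
\int\varphi\rho=-\Tr\big(J[\Pi\Theta'\Pi,P_-]\big)-\Tr\big([J,\Pi\Theta\Pi]\tilde Q\big)+O_*(\Delta_\varphi).
\end{equation}

The first term on the right equals $\int\hat\varphi(k)\overline{\widehat{\Theta'}(k)}\,b(k)\,dk$, where
\[
b(k)=\frac1{(2\pi)^3}\int_{p,\,p+k\in B_\Lambda}\frac{\tr\big[(k\cdot\nabla S(p))(S(p+k)-S(p))\big]}{8\jb p}\,dp=b_0|k|^2+O(|k|^3)
\]
for all $k$, with $b_0=(2\pi)^{-3}\int_{B_\Lambda}\tr[(\partial_1S)^2]/(8\jb p)\,dp>0$. As $\Theta'=W$ on the support of $\varphi$, this term is $b_0\int\nabla\varphi\cdot\nabla W+O_*(\Delta_\varphi)$.

For the second term it suffices to prove that
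\begin{equation}\label{hs}
\|[J,\Pi\Theta\Pi]\|_{\gS_2}\le C(\log R)\|\nabla\varphi\|_6\|\nabla\Theta\|_2 .
\end{equation}
With $u=\partial_a\varphi$ and $m=m_a$,
\[
[\Pi um\Pi,\Pi\Theta\Pi]=\Pi u[m,\Theta]\Pi-\Pi um\Pi^\perp\Theta\Pi+\Pi\Theta\Pi^\perp um\Pi .
\]
The first operator is controlled by \eqref{comm} and $\|\Pi u\|\le C\|u\|_6$. In the other two we use a Littlewood-Paley decomposition of $\Theta$. The part with frequencies larger than $1$ has $L^2$ norm at most $C\|\nabla\Theta\|_2$, which is enough.

Let $\Theta_\lambda$ have frequencies of order $\lambda\in[R^{-4},1]$. Then $\Pi^\perp\Theta_\lambda\Pi=\ind_\lambda\Pi^\perp\Theta_\lambda\Pi\ind_\lambda$, where $\ind_\lambda$ is the Fourier projection on the layer $||p|-\Lambda|\le C\lambda$. By the Kato-Seiler-Simon and Bernstein inequalities,
\[
\|u\ind_\lambda\|_{\gS_6}\|\Theta_\lambda\ind_\lambda\|_{\gS_3}\le C\lambda^{1/2}\|u\|_6\|\Theta_\lambda\|_3\le C\|u\|_6\|\nabla\Theta\|_2 .
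\]
There are $O(\log R)$ such terms. For the frequencies below $R^{-4}$ we exchange the exponents $3$ and $6$. This gives $CR^{-2}\|u\|_3\|\Theta\|_6$, and $\|u\|_3\le R^{5/3}\|u\|_6$. Hence \eqref{hs} holds.

We have shown that $\int\varphi\rho=b_0\int\nabla\varphi\cdot\nabla W+O_*(\Delta_\varphi)$. The Poisson equation now gives
\[
(1+4\pi\alpha b_0)\int\nabla\varphi\cdot\nabla W=4\pi\alpha\int\varphi\mu+O_*(\Delta_\varphi),
\]
and $|\int\varphi\mu|\le CR^2\|\varphi\|_\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{wells}}

We use a stopping-time argument. Let $s_0$ be a power of $2$ comparable to $R^{1-\sigma/16}$, and assume $\eps<\sigma/16$. Consider the dyadic cubes of side $s_0$ that meet $\{|x|>R_9\}$, and their dyadic subcubes down to side $1$. For such a cube $I$ of side $s$, let $I^*$ be the concentric open ball of radius $2s$. Its closure lies in $\{|x|>R_8\}$. We call $I$ \emph{good} if
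\begin{enumerate}
\item $I^*\cap\Omega=\emptyset$;
\item $\int_{I^*}(n+|\nabla W|^2)\le1/2$;
\item $\|W-u\|_{L^2(I^*)}\le s^{-1/2}$ for some function $u$ harmonic in $I^*$.
\end{enumerate}
Otherwise we call it \emph{bad}.

\emph{Step 1: there are few bad cubes.} By Propositions \ref{large} and \ref{ext}, only $O_*(R^2)$ cubes of each size violate (1) or (2). Take $M\le R^4$ cubes of side $s$ that satisfy (1) but not (3), and whose balls $I_j^*$ are disjoint.

The orthogonal complement of the harmonic functions in $L^2(I_j^*)$ is $\Delta H_0^2(I_j^*)$. So there is $\varphi_j\in H^2_0(I_j^*)$ with $\|\nabla^2\varphi_j\|_2=1$ and $\int\nabla\varphi_j\cdot\nabla W\ge s^{-1/2}$. By the Sobolev inequalities, $\|\varphi_j\|_\infty\le Cs^{1/2}$ and $\|\nabla\varphi_j\|_6\le C$. Lemma \ref{diel} applied to $\sum_j\varphi_j$ gives
\[
Ms^{-1/2}\preceq R^2\big(s^{1/2}+M^{1/6}\big)+RM^{1/2}.
\]
Hence $M\preceq sR^2+s^{3/5}R^{12/5}\preceq R^3(s_0/R)^{3/5}$. Summing over the sizes, the total number of bad cubes is $O_*(R^{3-\sigma/30})$.

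\emph{Step 2: a good cube has no deep well.} Let $I$ be good and $v=-1-u$. We claim that
\begin{equation}\label{shallow}
v\le R^\eps s^{-2}\quad\text{on }I.
\end{equation}
Suppose not. Let $d(x)=\operatorname{dist}(x,\partial I^*)$. The mean value property gives $|v|\le C(1+d^{-3/2})$, so $vd^2$ attains its maximum at some $y\in I^*$. Writing $d=d(y)$, we have $v(y)d^2\ge R^\eps$, and therefore $d\ge cR^{\eps/2}$. On $B(y,d/2)$ the harmonic function $4v(y)-v$ is non-negative. Hence $|\nabla u|\le Cv(y)/d$ on $B(y,d/4)$.

Put $\lambda=dR^{-\eps/4}$, so that $\lambda\to\infty$ and $\lambda^{-2}\le R^{-\eps/2}v(y)$. Fix $g\in C_c^\infty(B_1)$ with $\|g\|_2=1$, and a unit spinor $e$ with $\beta e=-e$. Define $f\in\gH_-$ by
\[
\hat f(p)=\lambda^{3/2}g(\lambda p)e^{-ip\cdot y}m_-(p)e .
\]
Then $\|f\|\to1$ and $|f(x)|\le C_N\lambda^{-3/2}\jb{(x-y)/\lambda}^{-N}$ for all $N$. In particular $f$ is tiny in $L^2$ outside $B(y,d/4)$. We have
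\[
(D_Z-v(y))f=-(|D^0|-1)f-\Pi(W-u(y))f .
\]
Using (3) and $\|W\|_\infty\le CZ$, the norm of this vector is, up to a tiny error, at most
\[
C\big(\lambda^{-2}+\lambda v(y)/d+\lambda^{-3/2}s^{-1/2}\big)\le CR^{-\eps/4}v(y).
\]
Since $\gamma\le(D_Z-v(y))^2/v(y)^2$, we get $\langle f,\gamma f\rangle=o(1)$. Thus $\langle f,\sN f\rangle=\langle f,(1-\gamma)f\rangle=1-o(1)$. On the other hand $\langle f,\sN f\rangle\le\int_{I^*}n+o(1)$. This contradicts (2) and proves \eqref{shallow}.

By \eqref{shallow}, (3) and H\"older's inequality, every good cube satisfies
\begin{equation}\label{percube}
\int_I(-1-W)_+^{3/2}\le C\big(R^{3\eps/2}+s^{3/4}\|W-u\|_{L^2(I)}^{3/2}\big)\preceq1 .
\end{equation}

\emph{Step 3: summation.} The region $\{|x|>R_9\}$ is covered by the maximal good cubes and the bad unit cubes. Outside $\Omega$, a bad unit cube contributes at most $K^{3/2}$. A maximal good cube of side less than $s_0$ has a bad parent. By Step 1 and \eqref{percube}, these two families contribute $O_*(R^{3-\sigma/30})$.

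It remains to treat the good cubes of side $s_0$. Let $\overline W$ be the mean of $W$ on such a cube $I$. By the Sobolev-Poincar\'e inequality and (2),
\[
\int_I|W-\overline W|^6\le C\int_I|\nabla W|^2\le C.
\]
If $|\overline W|\le3/4$, then $(-1-W)_+^{3/2}\le C|W-\overline W|^6$. By \eqref{ext1}, these cubes contribute $O_*(R^2)$ altogether. If $|\overline W|>3/4$, then $|W|>1/2$ on at least half of $I$. By \eqref{ext2}, the number of such cubes is $O_*(R^{6-3\sigma/8}s_0^{-3})=O_*(R^{3-3\sigma/16})$, and \eqref{percube} applies to each.\qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}

We construct a large subspace on which $D_Z$ is negative, and then compute an index. Put $\ell=R^{1-\eps}$, $t=R^{-2+3\eps}$ and
\[
V=(t-1-W)_+\,\ind_{\{|x|>R_9\}\setminus\Omega}\le\big((-1-W)_++t\,\ind_{\{|W|>1/2\}}\big)\ind_{\{|x|>R_9\}\setminus\Omega}.
\]
We now fix $\eps=\eps(\alpha,\Lambda)$ so small that Proposition \ref{wells} and \eqref{ext2} give $\int V^{3/2}\le CR^{3-\eps}$, and that the bounds $O_*(R^2)$ above are $O(R^{3-\eps})$.

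Let $\Sigma$ be the union of the unit cubes that meet one of the sets
\[
B_1,\qquad\{R-\ell\le|x|\le R_9\},\qquad B_R\cap\{\Phi>R^{8/5}\},\qquad\Omega\setminus B_{R_9}.
\]
By Propositions \ref{energy} and \ref{large}, there are $O(R^{3-\eps})$ such cubes. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_{R-2\ell}$ and supported in $B_{R-\ell}$, with $|\nabla\chi|\le C/\ell$. On $B_{R-\ell}$ we have $W_0\ge c\ell^2\gg R^{8/5}$. With $a=4\jb\Lambda+2$, estimate \eqref{W0} then gives, on all of $\R^3$,
\begin{equation}\label{lower}
W\ge a\chi-1+t-V-CZ\ind_\Sigma .
\end{equation}

The last two terms can be removed on a subspace of small codimension. On $\gH_\Lambda$ we have $|D^0|-1\ge c(-\Delta)$. By the Cwikel-Lieb-Rozenblum bound \cite[Theorem XIII.12]{RS}, the inequality $\langle f,Vf\rangle\le\langle f,(|D^0|-1)f\rangle$ holds on a subspace of $\gH_\Lambda$ of codimension at most $C\int V^{3/2}$. Next, apply a translate of Lemma \ref{rank} to each cube of $\Sigma$, with $d=R^{-\eps/6}$. On the orthogonal complement of the ranges of the resulting operators $G$, the quantity $\|\ind_\Sigma f\|/\|f\|$ is tiny. Hence, for $f$ in a subspace of codimension $O(R^{3-\eps/2})$, \eqref{lower} gives
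\begin{equation}\label{form}
\langle f,D_Zf\rangle\le2\jb\Lambda\|P_+f\|^2-a\langle f,\chi f\rangle-\frac t2\|f\|^2 .
\end{equation}

Let $\mathcal G\subset\gH_+$ be the spectral subspace of $T=P_+\chi P_+$ for the interval $[1/2,1]$. With $\mathsf k$ as in the proof of Proposition \ref{energy},
\[
\dim\mathcal G\ge\Tr(2T^2-T)=2\rho_\Lambda\int\chi\,(\chi\star\mathsf k)-\rho_\Lambda\int\chi\ge Z-CR^{3-\eps}.
\]
By \eqref{comm}, $\|P_+\chi P_-\|\le C/\ell$. For $f=g+h\neq0$ with $g\in\mathcal G$ and $h\in\gH_-$, the right side of \eqref{form} is therefore at most
\[
-\|g\|^2+C\ell^{-1}\|g\|\|h\|-\frac t2\|f\|^2 .
\]
This is negative, because $t\gg\ell^{-2}$. So $D_Z$ is negative definite on a closed subspace $\mathcal L\subset\mathcal G\oplus\gH_-$ of codimension $O(R^{3-\eps/2})$. The map $P_-:\mathcal L\to\gH_-$ is Fredholm, with index
\[
M\ge Z-CR^{3-\eps/2}.
\]

Let $P=\chi_{(-\infty,0)}(D_Z)$. The operator $P-P_-=Q-\delta$ is Hilbert-Schmidt. By \cite{ASS} and \cite[Lemma 2]{HLS1}, the map $P_-:\Ran P\to\gH_-$ is then Fredholm, with index $\Tr_0(P-P_-)$.

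The composition $P_-P:\mathcal L\to\gH_-$ is a compact perturbation of $P_-|_{\mathcal L}$, so it has index $M$. The map $P:\mathcal L\to\Ran P$ is thus Fredholm. It is injective because $D_Z<0$ on $\mathcal L$, so its index is non-positive. By additivity, the index of $P_-|_{\Ran P}$ is at least $M$. Consequently
\[
\dim(\Ran P\cap\gH_+)\ge M,\qquad\Tr_0Q\ge\Tr_0(P-P_-)\ge M .
\]

Choose orthonormal vectors $f_1,\dots,f_M$ in $\Ran P\cap\gH_+$. They satisfy $Qf_j=f_j$. The commuting projections $a^*(f_j)a(f_j)$ therefore all have expectation $1$ in $\omega$, and so does their product. Hence $\omega(\mathcal P_k)=0$ for $k<M$. This is \eqref{main1} with $c=\eps/6$, and it gives $p_Z=1$.

Finally, the density of $Q_{++}$ is at most $\min(\rho_\Lambda,n)$. By \eqref{ext1},
\[
M\le\Tr_0Q\le\Tr Q_{++}\le\rho_\Lambda|B_{R_4}|+CR^{3-\eps}\le Z+CR^{3-\eps}.
\]
Since $\omega(\cN)=2\Tr Q_{++}-\Tr_0Q$, this proves \eqref{main2}.\qed

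\subsection{Proof of Theorem \ref{dipole}}

By \cite[Section 2.6]{S1}, $\omega(\mathcal P_0)\le e^{-a_0\omega(\cN)}$ for a universal constant $a_0>0$. It thus suffices to show that $N:=\omega(\cN)\ge cR^3$, where now $R=Z^{1/4}$. Assume that $N=o(R^3)$ along a sequence.

The density of $Q_{++}+Q_{--}$ is bounded in absolute value by $\min(\rho_\Lambda,n)$, so its Coulomb energy is at most $CN^{5/3}$. By \eqref{comm} and $\|Q\|_{\gS_2}^2\le N$, the density of $Q_{+-}+Q_{-+}$ has Coulomb energy at most $CN$. The argument for \eqref{GN} and Bernstein's inequality show that $\rho\star|\cdot|^{-1}$ and its first two derivatives are $o(R^2)$ uniformly.

Since $\int\nu=0$, we have $\mu\star\Gamma(x)=Z\int(\Gamma(x-y)-\Gamma(x))\nu(y)\,dy$. By dominated convergence, in $L^1(\{1\le|x|\le2\})$,
\[
R^{-2}W(Rx)\longrightarrow\frac{\alpha x}{|x|^3}\cdot\int y\,\nu(y)\,dy .
\]
The same formula gives $\int_{B_{2R}}\Xi\le CZ\log R+o(R^5)=o(R^5)$. By Lemma \ref{sat}, $|\rho|\ge\rho_\Lambda/2$ on a set of measure at least $cR^3$. This contradicts $\|\rho\|_2^2\le C\|Q\|_{\gS_2}^2\le CN$.\qed

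\appendix

\section{Localization with a sharp cut-off}

The following construction is the piecewise polynomial approximation of finite element theory \cite[Chapter 4]{BS}, carried out in momentum space.

\begin{lemma}\label{rank}
For $k\in\mathbb N$ and small $d>0$ there is an operator $G$ on $\gH_\Lambda$, commuting with $P_\pm$, such that $\|G\|\le C_k$ and
\[
\|(1-G)\Pi\ind_{B_\varrho}\|_{\gS_1}\le C_k\varrho^3(d\varrho)^k\qquad(1\le\varrho\le1/d).
\]
It is a sum of operators $P_\pm|e\rangle\langle e'|P_\pm$, at most $C_k$ of them for each $j\in d\mathbb Z^3\cap B_{\Lambda+d}$. Here $\|e'\|\le C_k$ and $\hat e=d^{-3/2}g((\cdot-j)/d)$, with $g$ in a fixed finite subset of $C_c^\infty(B_1,\mathbb C^4)$. In particular $G$ has rank at most $C_kd^{-3}$.
\end{lemma}

\begin{proof}
Let $\psi_j=\psi((\cdot-j)/d)$, $j\in d\mathbb Z^3$, be a partition of unity with $\psi\in C_c^\infty(B_1)$. For $j\in B_{\Lambda+d}$ choose a ball $b_j\subset B_\Lambda$ of radius $d$ within distance $Cd$ of $j$. Let $T_jh$ be the orthogonal projection of $h$ in $L^2(b_j)$ onto the polynomials of degree less than $k$. In momentum space, set
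\[
G_0h=\ind_{B_\Lambda}\sum_j\psi_jT_jh,\qquad G=\sum_\pm P_\pm G_0P_\pm .
\]
The form of $G$ and the bound on its norm follow by scaling and bounded overlap.

Taylor's formula gives $|h-G_0h|\le C_kd^k\|\nabla^kh\|_\infty$ on $B_\Lambda$. We apply this to $h(p)=m_\pm(p)\partial_x^ae^{-ip\cdot x}$, with $|a|\le2$ and $|x|\le2\varrho$. If $\zeta$ is a standard cut-off equal to $1$ on $B_\varrho$ and supported in $B_{2\varrho}$, we obtain
\[
\|(1-G)\Pi\zeta(1-\Delta)\|_{\gS_2}\le C_k\varrho^{3/2}(d\varrho)^k.
\]
To conclude, multiply on the right by $(1-\Delta)^{-1}\ind_{B_\varrho}$, whose Hilbert-Schmidt norm is $C\varrho^{3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Take $G$ from Lemma \ref{rank} with $d=R^{-\eps}/r$ and $k$ large. Then $(1-G)\Pi\ind_{B_{2r}}$ is tiny in trace norm. So $\Pi\ind_{B_{2r}}$ has polynomially bounded rank, up to an error that is tiny in trace norm. It follows that a product of uniformly bounded operators containing this factor is tiny in trace norm as soon as it is tiny in operator norm.

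Let $d_0=R^{2\eps}/r$. Let $\phi=\phi(-i\nabla)$, where the symbol $\phi$ is a cut-off, smooth on the scale $d_0$, equal to $1$ on $B_{\Lambda-2d_0}$ and supported in $B_{\Lambda-d_0}$. In $(1-\phi)G$ only $O(d_0d^{-3})=O_*(r^2)$ rank-one terms survive. For each of them, $(1-\phi)\hat e$ is a normalized bump on the scale $d$, so $\|w(1-\phi)e\|\preceq w_0$. By Lemma \ref{weight},
\begin{equation}\label{layer}
\|(1-\phi)G\|_{\gS_1}\preceq r^2,\qquad\|w(1-\phi)G\|_{\gS_1}\preceq w_0r^2 .
\end{equation}

(i) We have $Y-\eta\Pi=\sum_\pm[P_\pm,\eta]P_\pm$ and $Y-\Pi\eta=\sum_\pm P_\pm[\eta,P_\pm]$. Moreover $H$ is built from $\Theta$ and operators of the form $m\Pi$. It is therefore enough to show that $[\chi,m\Pi]=[\chi,m]\Pi+m[\chi,\Pi]$ is negligible, where $\chi=1-\eta$.

The commutator $[\chi,m]$ is an integral over $z$, against a Schwartz function, of $\chi-\chi(\cdot-z)$ times the translation by $z$. The bound $\|u\Pi\|_{\gS_1}\le C\sum_I\|u\|_{L^2(I)}$, where $I$ runs over the unit cubes \cite[Theorem 4.5]{Sim}, gives
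\[
\|w(\chi-\chi(\cdot-z))\Pi\|_{\gS_1}\le Cw_0r^2\jb z^5 .
\]
Hence $[\chi,m]\Pi$ is negligible.

Next, $[\chi,\Pi]=\Pi^\perp\chi\Pi-\Pi\chi\Pi^\perp$. The operator $\phi\chi\Pi^\perp$ is tiny, because $\chi$ is smooth on the scale $rR^{-\eps}=R^\eps/d_0$. Thus $\Pi\chi\Pi^\perp=(1-\phi)G\chi\Pi^\perp$, up to an error that is tiny in trace norm. By \eqref{layer} this operator is negligible. So is its adjoint, since $\|w\Pi^\perp\chi\|\le Cw_0$.

(ii) Let $X_0=Y(1-(1-\phi)G)$. By \eqref{layer}, $X_0-Y$ is negligible. Up to a tiny error, $X_0\Pi\ind_{B_{r_2}}=Y\phi\ind_{B_{r_2}}$. This is tiny as well: the kernel of $P_\pm\phi$ decays rapidly on the scale $1/d_0$, and $\eta$ vanishes within distance $R^\eps/d_0$ of $B_{r_2}$.

For each unit cube $I$ meeting $\Omega\setminus B_{r_1}$, let $G_I$ be a translate of the operator of Lemma \ref{rank} with $d=R^{-\eps}$, so that $(1-G_I)\Pi\ind_I$ is tiny in trace norm. Let $F$ be the orthogonal projection onto the sum of the spaces $X_0\Ran G_I$. It commutes with $P_\pm$, and its rank is $O_*(Z/r)$ by Proposition \ref{large}.

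Set $X=(1-F)X_0$. Then $X-Y$ is negligible, and both $X\Pi\ind_{B_{r_2}}$ and $X\Pi\ind_{\Omega\setminus B_{r_1}}$ are tiny in trace norm. Since $W-\Theta$ vanishes outside $B_{r_2}\cup\Omega$ and is bounded by $CZ$, the operator $X(D_Z-H)$ is tiny in trace norm.
\end{proof}

\end{document}
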